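\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\title{\Large Exact excitation thresholds and threshold breathers in nonlocal lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The discrete nonlinear Schr\"odinger equation on $\Z^d$ with coupling of order $|n|^{-(d+\alpha)}$ is known to have a positive excitation threshold exactly when the nonlinearity is mass-critical or supercritical. We study the threshold mass itself. A ground state of that mass exists for every supercritical power, and for the critical power if $\alpha\ge2$. For the critical power and $\alpha<2$ this can fail in every dimension. Once the nearest-neighbor coupling exceeds a finite value, the threshold equals the mass of the fractional NLS soliton exactly, it carries no ground state, and the minimal energy departs from zero with exponent $2/(2-\alpha)$. For the pure power law, a threshold ground state exists for all $\alpha$ if $d\le10$, but not for all $\alpha$ if $d\ge16$. As $d\to\infty$, the transition in $\alpha$ is located with its sharp constant.
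\end{abstract}
\noindent\textbf{Keywords:} nonlocal lattice, excitation threshold, breather, Gagliardo-Nirenberg inequality\\
\textbf{MSC 2020} 35Q55, 37K40, 37K58, 37K60

\section{Introduction}
Nonlinear lattices support breathers, that is, time-periodic motions that stay spatially localized. Whether a minimal mass is needed to excite one depends on the competition between the nonlinearity and the coupling of the sites. Long-range interactions (LRI) alter this competition. They produce bistability and algebraic tails \cite{GMCR}, and their long-wave limit is a fractional nonlinear Schr\"odinger equation (NLS) \cite{KLS,JW}. This paper concerns the value of the excitation threshold under LRI and the existence of a ground state at exactly that mass.

The question is best seen by comparing the equations
\[
i\dot u_n=-\Delta_d u_n-|u_n|^{p-1}u_n\quad\text{on }\Z^d,\qquad i\partial_tu=-\Delta u-|u|^{p-1}u\quad\text{on }\R^d .
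\]
Following a prediction in \cite{FKM}, Weinstein \cite{W99} proved that the lattice threshold $\nu_0$ is positive if and only if $p\ge1+\frac4d$; see \cite{SRK} for the stability of the ground states. At $p=1+\frac4d$ the continuum equation has its own critical mass $\nu_c$ \cite{W83}. Ji and Sheng \cite[Theorem 1.1]{JS} recently found lattice ground states of mass below $\nu_c$, so $\nu_0<\nu_c$. In the same direction, He and Ji \cite{HJ} showed that the critical Sobolev inequality on $\Z^d$ has an optimizer, answering a question from \cite{HL}. In these nearest-neighbor problems, discreteness favors localization.

Choi \cite{C} extended Weinstein's dichotomy to couplings of order $|n|^{-(d+\alpha)}$: the threshold is positive if and only if $p\ge p_c:=1+\frac{2\min(\alpha,2)}{d}$. Ground states exist above $\nu_0$ and do not exist below it. At $\nu_0$, existence is reduced in \cite[Lemma 2.3]{C} to the attainment of a discrete Gagliardo-Nirenberg constant, and \cite[Proposition 2.2]{C} describes both alternatives conditionally; see also Remark \ref{r:anti}.

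We show that both alternatives occur. For all couplings in \cite[Definition 1.1]{C}, a ground state of mass $\nu_0$ exists if $p>p_c$, or if $p=p_c$ and $\alpha\ge2$ (Corollary \ref{c:exist}). Our main results treat the remaining case $p=p_c$, $\alpha<2$. Give the nearest neighbors the weight $\beta$ and all other sites the weight $|n|^{-(d+\alpha)}$. In every dimension there is a finite $\beta_*$ such that for $\beta>\beta_*$,
\begin{equation}\label{exact}
\nu_0=\nu_c=c^{\,d/\alpha}\|Q\|_{L^2}^2,\qquad c=c_{d,\alpha}:=\frac{2^{1-\alpha}\pi^{d/2}\,\Gamma(1-\frac\alpha2)}{\alpha\,\Gamma(\frac{d+\alpha}2)},
\end{equation}
where $Q$ is the ground state of $(-\Delta)^{\alpha/2}Q+Q=Q^p$, and no lattice ground state has this mass. For $\beta<\beta_*$, one has $\nu_0<\nu_c$ and a threshold ground state exists (Proposition \ref{p:main}). The identity \eqref{exact} holds at unit lattice spacing and involves no limit.

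For the pure power law $\beta=1$, the dimension decides. A threshold ground state exists for every $\alpha$ if $d\le10$, and it does not exist for $\alpha=1$ if $d\ge16$ (Proposition \ref{p:euclid}). With the $l^1$ distance used in \cite{C}, it already fails for $d\ge4$ (Proposition \ref{p:l1}). In high dimensions, existence holds only in a window of width asymptotic to $\frac{\pi e}{4\kappa_*}V_d$ below $\alpha=2$. Here $V_d$ is the volume of the unit ball and $\kappa_*$ is the best constant in an entropy inequality on $\Z$ (Proposition \ref{p:sharp}).

The main tool is a nonlinear interpolation from $\Z^d$ to $\R^d$. The piecewise affine extensions used in \cite{D,HJ,JS} compare the two problems as the mesh tends to zero. An exact identity requires an estimate that also holds for functions concentrated on a few sites. We therefore interpolate the density $|u|^2$. This preserves the mass, does not increase any lattice difference in $L^2$, and leaves errors that the nearest-neighbor energy can absorb.

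The paper is organized as follows. Section \ref{s:form} fixes the notation. Section \ref{s:opt} contains the existence results, together with a threshold criterion for arbitrary summable couplings. Section \ref{s:crit} develops the interpolation and proves \eqref{exact}. Section \ref{s:app} treats the pure power laws. Two technical lemmas are proved in the appendix.

\subsection{Formulation}\label{s:form}
Let $|\cdot|$ be the Euclidean norm, $|\cdot|_1$ the $l^1$ norm, $e_j$ the coordinate vectors, and $\tau_ku=u(\cdot+k)$.

\begin{definition}
A \emph{coupling} is an even function $J:\Z^d\to[0,\infty)$ with $J_0=0$ and $0<\overline J:=\sum_nJ_n<\infty$. It has \emph{tail index} $\alpha\in(0,\infty)$ if all $J_{e_j}>0$, $J_n\lesssim|n|^{-(d+\alpha)}$, and $\sum_{|n|_1=k}J_n\gtrsim k^{-(1+\alpha)}$ for large $k$. It has tail index $\infty$ if all $J_{e_j}>0$ and $J$ decays faster than every power.
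\end{definition}

The model is $i\dot u_n=Lu_n-|u_n|^{p-1}u_n$, where $p>1$ and $Lu_n=\sum_kJ_k(u_n-u_{n+k})$. The symbol of $L$ is $\sigma(\xi)=\sum_kJ_k(1-\cos k\cdot\xi)$, viewed on $\T^d=(-\pi,\pi]^d$ or as a periodic function on $\R^d$. Put $r=\frac{p-1}2$ and
\[
M[u]=\|u\|_{l^2}^2,\quad P[u]=\|u\|_{l^{p+1}}^{p+1},\quad E[u]=\langle Lu,u\rangle=\frac12\sum_kJ_k\|\tau_ku-u\|_{l^2}^2,\quad T[u]=\sum_{j=1}^d\|\tau_{e_j}u-u\|_{l^2}^2 .
\]
A ground state of mass $\nu>0$ is a minimizer of $I_\nu=\inf\{\frac12E[u]-\frac1{p+1}P[u]:M[u]=\nu\}$. By homogeneity,
\begin{equation}\label{Inu}
I_\nu=\frac\nu2\inf_{M[u]=1}\Big(E[u]-\frac{2\nu^r}{p+1}P[u]\Big).
\end{equation}
Hence $I_\nu<0$ exactly when $\nu$ exceeds the excitation threshold
\[
\nu_0=\Big(\frac{p+1}2K\Big)^{1/r},\qquad K=\inf_{u\ne0}\frac{M[u]^rE[u]}{P[u]}.
\]
Since $\sigma$ is continuous and $\sigma(0)=0$, we have $I_\nu=0$ for $\nu\le\nu_0$, and there is no ground state for $\nu<\nu_0$. We say that \emph{the threshold is attained} if $\nu_0>0$ and a ground state of mass $\nu_0$ exists. By \eqref{Inu}, this means that $K$ is positive and attained.

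\section{Constrained optimization at the threshold}\label{s:opt}
\subsection{Arbitrary couplings}
\begin{lemma}\label{l:cc}
Let $\mu>0$ and $i=\inf_{M[u]=1}(E[u]-\mu P[u])$. If some minimizing sequence does not tend to zero in $l^\infty$, then the infimum is attained. In particular, ground states exist for all $\nu>\nu_0$.
\end{lemma}
\begin{proof}
After translations and extraction, $u^{(k)}\rightharpoonup u\neq0$. Up to $o(1)$, the functionals $M,E,P$ split over $u$ and $u^{(k)}-u$; for $P$ this is the Brezis-Lieb lemma \cite{BL}. For $v\neq0$, homogeneity gives
\[
E[v]-\mu P[v]\ge iM[v]+\mu(M[v]^{-r}-1)P[v].
\]
Applying this to both pieces, we obtain $i\ge i+\mu(M[u]^{-r}-1)P[u]$. Thus $M[u]=1$, and the convergence is strong. If $i<0$, the hypothesis holds because $P[v]\le\|v\|_{l^\infty}^{2r}M[v]$.
\end{proof}

Let $N(\lambda)=(2\pi)^{-d}|\{\xi\in\T^d:\sigma(\xi)\le\lambda\}|$. The next statement removes all tail and nondegeneracy assumptions from the dichotomy of \cite{C}. Its two bounds are applications of known arguments, due to Rumin \cite{R} and Nash \cite{N}.

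\begin{proposition}\label{p:dos}
For any coupling, let $\Lambda=\inf_{\lambda>0}\lambda N(\lambda)^{-r}$. Then
\[
\frac{\Lambda}{p}\le\nu_0^{\,r}\le\frac{e(p+1)}2\Lambda .
\]
If $\lambda N(\lambda)^{-r}\to\infty$ as $\lambda\to0$, then the threshold is attained.
\end{proposition}
\begin{proof}
Let $M[u]=1$. By the Cauchy-Schwarz inequality, $\|1_{\{L\le\lambda\}}u\|_{l^\infty}\le N(\lambda)^{1/2}$. Therefore
\[
E[u]=\int_0^\infty\|1_{\{L>\lambda\}}u\|_{l^2}^2\,d\lambda\ge\sum_n\int_0^\infty\big(|u_n|-N(\lambda)^{1/2}\big)_+^2d\lambda .
\]
Let $B>0$. If $N(\lambda)\le(\lambda/B)^{1/r}$ for $\lambda\le B\|u\|_{l^\infty}^{2r}$, the right side is at least $\frac{2B}{p(p+1)}P[u]$. Taking $B=\Lambda$ proves the lower bound. Under the last hypothesis, $\Lambda>0$ and any fixed $B$ is admissible once $\|u\|_{l^\infty}$ is small. A normalized minimizing sequence for $K$ then cannot tend to zero in $l^\infty$, and Lemma \ref{l:cc} applies with $\mu=K$.

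For the upper bound, let $u=e^{-tL}\delta_0$, which is a probability vector, and let $y(t)=M[u]$. Jensen's inequality gives $P[u]\ge y^p$, so $y'=-2E[u]\le-2Ky^{1+r}$ and $y^{-r}\ge2rKt$. Also $y\ge e^{-2t\lambda}N(\lambda)$. The choice $2rt\lambda=1$ yields $K\le e\Lambda$.
\end{proof}

\subsection{Comparison with the continuum}\label{s:cont}
Assume that all $J_{e_j}>0$ and that $\sigma(\xi)/\sigma_c(\xi)\to1$ as $\xi\to0$. Here $\sigma_c$ is continuous, even, positive away from $0$, and homogeneous of degree $a\in(0,2]$. Let $r=a/d$. On $H^{a/2}(\R^d)\setminus\{0\}$ define
\[
E_c[f]=(2\pi)^{-d}\int\sigma_c|\widehat f|^2d\xi,\qquad W_c[f]=\frac{\|f\|_{L^2}^{2r}E_c[f]}{\|f\|_{L^{p+1}}^{p+1}},\qquad K_c=\inf W_c>0,\qquad\nu_c=\Big(\frac{p+1}2K_c\Big)^{1/r}.
\]
We use the following result of \cite{W83} for $a=2$ and of \cite{FL,FLS} for $a<2$. If $\sigma_c=|\xi|^a$, then $W_c$ is minimized by the positive ground state $Q\in H^{1+a}$ of $(-\Delta)^{a/2}Q+Q=Q^p$, and $\nu_c=\|Q\|_{L^2}^2$. As in \cite{BN}, compactness follows from a strict inequality against the limiting problem.

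\begin{lemma}\label{l:cont}
\begin{enumerate}
\item[(a)] $0<K\le K_c$.
\item[(b)] If $K<K_c$, then the threshold is attained.
\item[(c)] Suppose that $W_c$ has a real minimizer $Q\in H^{l/2}$ with $l>a$, and that $\sigma\le\sigma_c-b_0|\xi|^l$ near $0$ for some $b_0>0$. Then $K<K_c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Proposition \ref{p:dos} gives $K>0$. If $\widehat f$ is supported in $\{|\xi|\le1/h\}$, the samples $u^y_n=h^{d/2}f(h(n+y))$ satisfy
\begin{equation}\label{sample}
M[u^y]=\|f\|_{L^2}^2,\qquad E[u^y]=(2\pi)^{-d}\int\sigma(h\xi)|\widehat f|^2d\xi,\qquad\int_{[0,1]^d}P[u^y]\,dy=h^a\|f\|_{L^{p+1}}^{p+1}.
\end{equation}
Choose $y$ so that $P[u^y]$ is at least its average, and let $h\to0$. Then (a) follows from the density of band-limited functions.

For (b), by Lemma \ref{l:cc} it suffices to prove $K\ge K_c$ when a normalized minimizing sequence $u$ tends to zero in $l^\infty$. In that case $E[u]\simeq P[u]\to0$. Let $\psi$ be a smooth cutoff with $1_{\{|\xi|\le1/2\}}\le\psi\le1_{\{|\xi|\le1\}}$. For small fixed $\epsilon$, put $\widehat v=\psi(\xi/\epsilon)\widehat u$. Since $\sigma>0$ on $\T^d\setminus\{0\}$,
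\[
P[u-v]\le M[u-v]^{1+r}\le C_\epsilon E[u]^{1+r}=o(P[u]).
\]
Let $f$ be the Shannon interpolation of $v$. The sequence $f(\cdot+y)-v$ is obtained from $v$ by the multiplier $(e^{iy\cdot\xi}-1)\psi(\xi/2\epsilon)$, whose kernel has $l^1$ norm $O(\epsilon)$ uniformly in $y\in[0,1]^d$. Hence $\|f\|_{L^{p+1}}^{p+1}\ge(1-C\epsilon)P[v]$. Since $\|f\|_{L^2}\le1$,
\[
E[u]\ge E[v]\ge\inf_{0<|\xi|\le\epsilon}\frac{\sigma}{\sigma_c}\cdot K_c(1-C\epsilon)(1-o(1))P[u].
\]
Passing to the limit and then letting $\epsilon\to0$ gives $K\ge K_c$.

For (c), let the symbol bound hold for $|\xi|\le\epsilon_0\le1$, and put $\widehat{Q_h}=1_{\{|\xi|\le\epsilon_0/h\}}\widehat Q$. The functional $W_c$ is $C^2$ near its minimizer $Q$, so
\begin{equation}\label{trunc}
W_c[Q_h]-K_c\lesssim\|Q_h-Q\|_{H^{a/2}}^2=o(h^{l-a}).
\end{equation}
By \eqref{sample}, $K\le W_c[Q_h]-b_1h^{l-a}$ for some $b_1>0$ and all small $h$. This is less than $K_c$ for small $h$.
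\end{proof}

\begin{corollary}\label{c:exist}
Let $J$ have tail index $\alpha\in(0,\infty]$. The threshold is attained if $p>p_c$, and also if $p=p_c$ and $\alpha\ge2$.
\end{corollary}
\begin{proof}
By \cite[Proposition 3.1]{C}, near the origin $\sigma\simeq|\xi|^{\min(\alpha,2)}$ if $\alpha\ne2$, and $\sigma\simeq|\xi|^2|\log|\xi||$ if $\alpha=2$. So Proposition \ref{p:dos} applies, except when $p=p_c$ and $\alpha>2$. In that case $\sigma_c=\frac12\sum J_k(k\cdot\xi)^2$ is a positive definite quadratic form, and a linear change of variables gives a minimizer of $W_c$ in $H^2$. Near the origin,
\[
\sigma_c-\sigma\ge\sum_jJ_{e_j}(\xi_j^2-2+2\cos\xi_j)\gtrsim|\xi|^4 .
\]
Apply Lemma \ref{l:cont} with $l=4$.
\end{proof}

\section{Critical excitation thresholds for LRI}\label{s:crit}
From now on $0<\alpha<2$ and $p=p_c$, so $r=\alpha/d$. We keep the setting of Section \ref{s:cont} with $a=\alpha$.

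\subsection{Interpolation of the density}
\begin{proposition}\label{p:transfer}
Let $J'\le J$ be a coupling with symbol $\sigma'$. Suppose that $J_{e_j}-J'_{e_j}\ge\eta$ for all $j$, and that $\sigma_c\le\sigma'+\gamma|\xi|^2$ on $\R^d$ for some $\gamma>0$. Then, whenever $M[u]=1$,
\begin{equation}\label{transfer}
E[u]-K_cP[u]\ge\Big(\eta-\frac{\pi^2}8\gamma-\frac{r(1+r)}4K_c\|u\|_{l^\infty}^{2r}\Big)T[u].
\end{equation}
In particular, if $\eta>\frac{\pi^2}8\gamma+\frac{r(1+r)}4K_c$, then $\nu_0=\nu_c$ and the threshold is not attained.
\end{proposition}

Let $\chi(x)=\cos^2(\frac{\pi x}2)1_{\{|x|\le1\}}$, so that $\int\chi=1$ and $\sum_{k}\chi(x-k)=1$.

\begin{lemma}\label{l:interp}
For finitely supported $u$, let $f(x)=\big(\sum_n|u_n|^2\prod_j\chi(x_j-n_j)\big)^{1/2}$. Then $\|f\|_{L^2}^2=M[u]$, and
\begin{gather}
\|\tau_kf-f\|_{L^2}\le\|\tau_ku-u\|_{l^2}\quad(k\in\Z^d),\label{i1}\\
\|\nabla f\|_{L^2}^2\le\frac{\pi^2}8T[u],\qquad\|f\|_{L^{p+1}}^{p+1}\ge P[u]-\frac{r(1+r)}4\|u\|_{l^\infty}^{2r}T[u].\label{i2}
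\end{gather}
\end{lemma}
\begin{proof}
The function $f$ is Lipschitz and compactly supported, and the mass identity is immediate. The triangle inequality in a weighted $l^2$ space gives
\[
|f(x+k)-f(x)|^2\le\sum_n|u_{n+k}-u_n|^2\prod_j\chi(x_j-n_j),
\]
which integrates to \eqref{i1}. This is the convexity behind the Hoffmann-Ostenhof inequality \cite{HO}. The same bound holds if only some of the variables are interpolated, and every such partial interpolant is bounded by $\|u\|_{l^\infty}$.

Consider one edge with end values $v_0,v_1\ge0$, not both zero. Put $m=\frac{v_0+v_1}2$ and $z=\frac{v_0-v_1}{v_0+v_1}$. On $[0,1]$ the interpolated density is
\[
\rho(y)=v_0^2\cos^2\tfrac{\pi y}2+v_1^2\sin^2\tfrac{\pi y}2=m^2|1+ze^{i\pi y}|^2=m^2(1+z^2+2z\cos\pi y).
\]
The cosine series of $\log\rho$ begins with $\log m^2+2z\cos\pi y$. By orthogonality, and by continuity when $|z|=1$,
\begin{equation}\label{edge1}
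\int_0^1|(\sqrt\rho)'|^2dy=-\frac14\int_0^1\rho''\log\rho\,dy=\frac{\pi^2}2m^2z^2=\frac{\pi^2}8(v_0-v_1)^2,
\end{equation}
and $\int_0^1\rho\log\rho\,dy=m^2(1+z^2)\log m^2+2m^2z^2$. On the other hand,
\begin{equation}\label{ends}
\tfrac12(v_0^2\log v_0^2+v_1^2\log v_1^2)=m^2(1+z^2)\log m^2+m^2F(z),\qquad F(z)=\sum_\pm(1\pm z)^2\log(1\pm z).
\end{equation}
Since $F(0)=F'(0)=0$ and $F''=6+2\log(1-z^2)$, we have $F\le3z^2$. Thus \eqref{ends} exceeds $\int_0^1\rho\log\rho$ by at most $m^2z^2=\frac14(v_0-v_1)^2$.

If $v_0,v_1\le U$, then $t\mapsto r(1+r)U^{2r}\,t\log t-t^{1+r}$ is convex on $[0,U^2]$. Applying this convexity to $\rho(y)$ and integrating gives
\begin{equation}\label{edge2}
\frac{v_0^{p+1}+v_1^{p+1}}2-\int_0^1\rho^{1+r}dy\le\frac{r(1+r)}4U^{2r}(v_0-v_1)^2 .
\end{equation}
To bound $\partial_jf$, interpolate the $j$th variable last, sum \eqref{edge1} over the edges, and use \eqref{i1} for the partial interpolant. To bound the $L^{p+1}$ norm, interpolate one variable at a time. By \eqref{edge2} and \eqref{i1}, the $j$th step loses at most $\frac{r(1+r)}4\|u\|_{l^\infty}^{2r}\|\tau_{e_j}u-u\|_{l^2}^2$.
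\end{proof}

\begin{proof}[Proof of Proposition \ref{p:transfer}]
By density we may assume that $u$ has finite support. With $f$ as in Lemma \ref{l:interp},
\[
K_c\|f\|_{L^{p+1}}^{p+1}\le E_c[f]\le\frac12\sum_kJ'_k\|\tau_kf-f\|_{L^2}^2+\gamma\|\nabla f\|_{L^2}^2\le E[u]-\eta T[u]+\frac{\pi^2}8\gamma T[u].
\]
Together with \eqref{i2} this gives \eqref{transfer}. The last claim follows from $T[u]>0$, $\|u\|_{l^\infty}\le1$ and Lemma \ref{l:cont}(a).
\end{proof}

\subsection{Algebraic decay}
Let $J_n=\|n\|^{-(d+\alpha)}$, where $\|\cdot\|$ is $|\cdot|$ or $|\cdot|_1$. Convergence of Riemann sums shows that $\sigma/\sigma_c\to1$, with $\sigma_c(\xi)=\int(1-\cos x\cdot\xi)\|x\|^{-(d+\alpha)}dx$. To construct $J'$, write
\[
\|x\|^{-(d+\alpha)}=A\int_0^\infty h^{\alpha-1}\prod_{j=1}^dh\,g(hx_j)\,dh,
\]
where, for the two norms respectively,
\[
g(x)=e^{-\pi x^2},\ \ A=\frac{2\pi^{(d+\alpha)/2}}{\Gamma(\frac{d+\alpha}2)};\qquad g(x)=e^{-2|x|},\ \ A=\frac{2^{d+\alpha}}{\Gamma(d+\alpha)}.
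\]
Put $\vartheta(h)=\sum_{k\in\Z}g(hk)$ and $\varphi_h(t)=\vartheta(h)^{-1}\sum_kg(hk)\cos kt$. Since $0<\widehat g\le\widehat g(0)=1$, Poisson summation gives $\vartheta(h)\ge1/h$ and $0<\varphi_h\le1$. Hence
\[
J'_n:=A\int_0^\infty h^{\alpha-1}\vartheta(h)^{-d}\prod_jg(hn_j)\,dh\le J_n\qquad(n\ne0).
\]
The symbols $\sigma'$ and $\sigma_c$ are the integrals of $1-\prod_j\varphi_h(\xi_j)$ and $1-\prod_j\widehat g(\xi_j/h)$ against $Ah^{\alpha-1}dh$. Telescoping the products reduces their comparison to one dimension:
\begin{equation}\label{tensor}
\sigma_c(\xi)-\sigma'(\xi)\le A\sum_jD(\xi_j),\qquad D(t)=\int_0^\infty h^{\alpha-1}\big(\varphi_h(t)-\widehat g(t/h)\big)_+dh .
\end{equation}
In the Euclidean case, $\sigma_c=c|\xi|^\alpha$ with $c=A(4\pi)^{-\alpha/2}\Gamma(1-\frac\alpha2)/\alpha$. This is the constant in \eqref{exact}, and $\nu_c=c^{d/\alpha}\|Q\|_{L^2}^2$. Let $Z_d(s)$ be the Epstein zeta function, the analytic continuation of $\sum_{n\neq0}|n|^{-s}$. The following lemma is proved in the appendix.

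\begin{lemma}\label{l:symbol}
Let $J_n=|n|^{-(d+\alpha)}$.
\begin{enumerate}
\item[(a)] $\sigma(\xi)=c|\xi|^\alpha+b|\xi|^2+O(|\xi|^4)$, where $b=\frac1{2d}Z_d(d+\alpha-2)$. If $d\le10$, then $b<0$.
\item[(b)] $AD(t)\le c\pi^{\alpha-2}t^2$ for all $t\in\R$. If $|t|\le\pi$ and $\alpha\le\frac12$, then $D(t)\le t^2$.
\item[(c)] If $d\ge4$, then $J'_{e_j}\le\frac A{4\pi(d-3)}\le\frac c{d-3}$.
\item[(d)] $K_c\le c\,(\pi ed/2)^{\alpha/2}$. The ratio of the two sides tends to $1$ as $d\to\infty$, uniformly in $\alpha$.
\end{enumerate}
\end{lemma}

\subsection{Exact excitation thresholds}
For $\beta>0$, let $J^\beta_n=\beta$ if $|n|=1$, and $J^\beta_n=|n|^{-(d+\alpha)}$ if $|n|>1$. These couplings have tail index $\alpha$ and share the same $K_c$.

\begin{proposition}\label{p:main}
For every $d\ge1$ and $\alpha\in(0,2)$ there is a number $\beta_*$ with
\[
\max(0,1-b)\le\beta_*\le1+\frac{\pi^\alpha}8c+\frac{r(1+r)}4K_c
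\]
such that the following hold for $J^\beta$.
\begin{enumerate}
\item[(i)] If $\beta<\beta_*$, then $\nu_0<\nu_c$, the threshold is attained, and $-I_\nu\simeq\nu-\nu_0$ as $\nu\downarrow\nu_0$.
\item[(ii)] If $\beta>\beta_*$, then $\nu_0=c^{d/\alpha}\|Q\|_{L^2}^2$ and the threshold is not attained. As $\nu\downarrow\nu_0$, the ground states $q_\nu$ satisfy
\[
-I_\nu\simeq T[q_\nu]\simeq(\nu-\nu_0)^{\frac2{2-\alpha}} .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
The constant $K=K(\beta)$ is nondecreasing and at most $K_c$. Let $\beta_*=\inf\{\beta>0:K(\beta)=K_c\}$. The upper bound on $\beta_*$ follows from Proposition \ref{p:transfer} with $\eta=\beta-1$ and $\gamma=c\pi^{\alpha-2}$. The symbol of $J^\beta$ is $c|\xi|^\alpha+(b+\beta-1)|\xi|^2+O(|\xi|^4)$, so Lemma \ref{l:cont}(c) with $l=2$ gives the lower bound.

Put $\mu=(\nu/\nu_0)^r-1\simeq\nu-\nu_0$. By \eqref{Inu}, $\frac2\nu I_\nu$ is the infimum of $E-KP-\mu KP$ over $M=1$. If $\beta<\beta_*$, then $K<K_c$, and Lemma \ref{l:cont}(b) gives a normalized optimizer $u_*$. The infimum lies between $-\mu K$ and $-\mu KP[u_*]$, which proves (i).

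If $\beta>\beta_*$, choose $\beta'\in(\beta_*,\beta)$. Since $K(\beta')=K_c$, every normalized $u$ satisfies
\[
E[u]-K_cP[u]\ge(\beta-\beta')T[u]>0 .
\]
So $K=K_c$, and it is not attained. Let $K^{\rm nn}_d=\inf_{M[u]=1}T[u]/\sum|u_n|^{2+4/d}$, which is positive by Proposition \ref{p:dos}. By Jensen's inequality,
\begin{equation}\label{nn}
P[u]\le\Big(\sum_n|u_n|^{2+4/d}\Big)^{\alpha/2}\le\big(T[u]/K_d^{\rm nn}\big)^{\alpha/2}.
\end{equation}
Consequently
\begin{equation}\label{lower}
E-KP-\mu KP\ge(\beta-\beta')T-C\mu T^{\alpha/2}\ge-C'\mu^{\frac2{2-\alpha}}.
\end{equation}
Conversely, by \eqref{sample} and \eqref{trunc} with $l=2$, a suitable normalized sample of $Q_h$ satisfies $E-K_cP\lesssim h^2$ and $P\gtrsim h^\alpha$. Taking $h$ to be a small multiple of $\mu^{1/(2-\alpha)}$ gives $-I_\nu\gtrsim\mu^{2/(2-\alpha)}$. For a normalized ground state, the middle term of \eqref{lower} is therefore at most $-C^{-1}\mu^{2/(2-\alpha)}$. This forces $T\simeq\mu^{2/(2-\alpha)}$.
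\end{proof}

\begin{remark}
The cubic chain $d=\alpha=1$, $p=3$ is included. Here $c=\pi$ and $b=-\frac12$. The symbol of $J^1$ equals $\pi|\xi|-\frac12\xi^2$ for $|\xi|\le2\pi$, so we may take $J'=J^1$ and $\gamma=\frac12$. The trial function $(1+x^2)^{-1}$ gives $K_c\le\frac{2\pi^2}5$. Hence $1.5\le\beta_*\le1+\frac{\pi^2}{16}+\frac{\pi^2}5<3.6$.
\end{remark}

\begin{remark}\label{r:anti}
It is asserted in \cite[Proposition 3.6]{C} that the ground states near the anti-continuum limit minimize the quotient defining $K$. This is incompatible with (ii), and the assertion cannot hold. Multiplying $J$ by a constant does not change the minimizers of the quotient, so the assertion would give $K=\overline J$ in the limit. But at $\delta_0+t\delta_{e_1}$ the quotient equals $\overline J-2tJ_{e_1}+O(t^2)$, so $K<\overline J$. The leading term of the formula for $\nu_0$ given there is thus a strict upper bound.
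\end{remark}

\section{Applications to pure power laws}\label{s:app}
We now take $\beta=1$, so that only $d$ and $\alpha$ remain.

\begin{proposition}[Euclidean distance]\label{p:euclid}
Let $J_n=|n|^{-(d+\alpha)}$. If $d\le10$, then case (i) of Proposition \ref{p:main} holds for every $\alpha\in(0,2)$. If $d\ge16$, then case (ii) holds for $\alpha=1$ and for every $\alpha$ with $c_{d,\alpha}\le\frac14$.
\end{proposition}
\begin{proof}
If $d\le10$, then $\beta_*\ge1-b>1$. If $d\geq4$, then Lemma \ref{l:symbol} and \eqref{transfer} give $E-K_cP\ge(1-cB)T$ on $\{M=1\}$, where
\[
B=\frac1{d-3}+\frac{\pi^\alpha}8+\frac{\alpha(d+\alpha)}{4d^2}\Big(\frac{\pi ed}2\Big)^{\alpha/2}.
\]
So $\beta_*<1$ whenever $cB<1$. For $d\ge16$ we have $B\le\frac1{13}+\frac{\pi^2}8+\frac{9\pi e}{32}<4$. For $\alpha=1$, both $B$ and $c=\pi^{(d+1)/2}/\Gamma(\frac{d+1}2)$ decrease in $d\ge16$. At $d=16$ they satisfy $B<0.61$ and $c<1.2$.
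\end{proof}

\begin{proposition}[$l^1$ distance]\label{p:l1}
Let $J_n=|n|_1^{-(d+1)}$, $p=1+\frac2d$ and $d\ge4$. Then $\nu_0=\nu_c$, and the threshold is not attained.
\end{proposition}
\begin{proof}
Here $A=2^{d+1}/d!\le\frac43$ and $\vartheta(h)=\coth h$. With $x=|t|/2$,
\[
\varphi_h(t)=\frac{\sinh^2h}{\sinh^2h+\sin^2x}\ge\frac{h^2}{h^2+x^2}=\widehat g(t/h).
\]
We have $\int_0^\infty(1-\widehat g(t/h))\,dh=\frac\pi2x$, so $D(t)\le x^2$ if $x\ge\frac\pi2$. If $x<\frac\pi2$, the substitution $y=\tanh h$ in $\int(1-\varphi_h)\,dh$ gives
\[
D(t)=\tfrac\pi2x-(\tfrac\pi2-x)\tan x\le x^2 .
\]
Thus we may take $\gamma=A/4$. The same substitution gives $J'_{e_j}=A\int_0^1y^d(1+y)^{-2}dy\le\frac A{4d}$. Since $\widehat g(t)\ge e^{-t^2/4}$, we have $\sigma_c\le\frac{\sqrt\pi}2A|\xi|$. Comparison with Lemma \ref{l:symbol}(d) then gives $K_c\le\pi A\sqrt{ed/8}$. Proposition \ref{p:transfer} applies because, for $d\ge4$,
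\[
A\Big(\frac1{4d}+\frac{\pi^2}{32}+\frac{\pi(d+1)}{4d^2}\sqrt{\frac{ed}8}\Big)\le\frac43(0.063+0.309+0.287)<1.\qedhere
\]
\end{proof}

We return to the Euclidean distance and let $d\to\infty$. For $M[v]=1$, let $S[v]=-\sum|v_n|^2\log|v_n|^2$. Define
\[
\kappa_*=\inf\big\{e^{2S[v]}T[v]:v\text{ finitely supported on }\Z,\ M[v]=1\big\},
\]
the best constant in a lattice version of Stam's inequality \cite{S}. From $e^{-S[v]}\le\|v\|_{l^\infty}^2\le T[v]^{1/2}$ and the choice $v=\delta_0$, we get $1\le\kappa_*\le2$.

\begin{proposition}[Sharp transition]\label{p:sharp}
Let $J_n=|n|^{-(d+\alpha)}$ and
\[
\epsilon_d=\frac{\pi e}{4\kappa_*}V_d,\qquad V_d=\frac{\pi^{d/2}}{\Gamma(\frac d2+1)}.
\]
For every $\delta\in(0,1)$ and all $d\ge d_0(\delta)$, the following hold. If $2-(1-\delta)\epsilon_d\le\alpha<2$, then $\nu_0<\nu_c$ and the threshold is attained. If $0<\alpha\le2-(1+\delta)\epsilon_d$, then $\nu_0=\nu_c$ and the threshold is not attained.
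\end{proposition}

Two lemmas are needed. The first, proved in the appendix, deals with the divergence of $c$ as $\alpha\to0$. The second combines the tensorization of entropy with a smooth form of the level-set slicing in \cite{BCLS}.

\begin{lemma}\label{l:small}
There is $d_1$ such that $E[u]>K_cP[u]$ whenever $d\ge d_1$, $0<\alpha\le\frac12$ and $M[u]=1$.
\end{lemma}

\begin{lemma}\label{l:stam}
$K_d^{\rm nn}\ge(1-o(1))\kappa_*d$ as $d\to\infty$.
\end{lemma}
\begin{proof}
Let $w\ge0$ be finitely supported on $\Z^d$ with $M[w]=1$. The entropy $S[w]$ is at least the sum over $j$ of the conditional entropy of the $j$th coordinate given the others. Apply the definition of $\kappa_*$ on each line, and then Jensen's inequality over lines and directions. This gives $S[w]\ge\frac d2\log(\kappa_*d/T[w])$. Since $e^x\ge\lambda(1+x-\log\lambda)$ for $\lambda>0$,
\begin{equation}\label{lsi}
T[w]\ge\kappa_*d\,\lambda\sum_nw_n^2\big(1+\log(w_n^{4/d}/\lambda)\big).
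\end{equation}
By normalizing $w$, we see that \eqref{lsi} also holds when $M[w]\le1$.

Let $u\ge0$ be finitely supported with $M[u]=1$. Let $\phi^2$ be the centered Gaussian density of variance $d$, so that $0<\phi\le1$. Apply \eqref{lsi} to $w_n=u_n\phi(\log u_n-s)$ with $\lambda=e^{4s/d}$, and integrate over $s\in\R$. The map $t\mapsto t\phi(\log t-\cdot)$ from $[0,\infty)$ to $L^2(\R)$ has Lipschitz constant $\|\phi+\phi'\|_{L^2}=(1+\frac1{4d})^{1/2}$. Hence
\[
\Big(1+\frac1{4d}\Big)T[u]\ge\kappa_*d\sum_nu_n^{2+4/d}\int_\R\phi(y)^2e^{-4y/d}\Big(1+\frac4d\big(y+\log\phi(y)\big)\Big)dy .
\]
The last integral is $1-O(d^{-1}\log d)$. The general case follows from $T[|u|]\le T[u]$ and density.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sharp}]
Let $\epsilon=2-\alpha$. For $\alpha\ge\frac12$, formula \eqref{exact} gives $c\le C_0dV_d/\epsilon$ with $C_0$ absolute. By Lemma \ref{l:small} and Proposition \ref{p:euclid}, it remains to treat $\epsilon\le4C_0dV_d$. In this range, \eqref{exact} and Lemma \ref{l:symbol}(d) give, uniformly as $d\to\infty$,
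\begin{equation}\label{asym}
c=(1+o(1))\frac{V_d}{2\epsilon},\qquad K_c=(1+o(1))\frac{\epsilon_d}{\epsilon}\,\kappa_*d .
\end{equation}

Suppose that $\epsilon\le(1-\delta)\epsilon_d$. Split $\overline J=A\int_0^\infty h^{d+\alpha-1}(\vartheta^d-1)\,dh$ at $h_1=\sqrt{\log d}$. Since $h\vartheta\le1+h$ and $A\le(C/d)^{d/2}$, the part below $h_1$ is $o(1)$. Above $h_1$ we have $\vartheta^d-1=(1+o(1))2de^{-\pi h^2}$. Thus $\overline J=2d+o(d)$, and $E\le T+o(d)$ on $\{M=1\}$. For a fixed $v$ as in the definition of $\kappa_*$, the product $u=v^{\otimes d}$ has $T[u]=dT[v]$. By Jensen's inequality, $P[u]\ge e^{-\alpha S[v]}\ge e^{-2S[v]}$. Therefore $K\le(1+o(1))\kappa_*d<K_c$, and Lemma \ref{l:cont}(b) applies.

Suppose that $\epsilon\ge(1+\delta)\epsilon_d$, and that some normalized $u$ satisfies $E[u]\le K_cP[u]$. By \eqref{asym} and Lemma \ref{l:stam}, $K_c\le\theta K_d^{\rm nn}$ for large $d$, with $\theta=\theta(\delta)<1$. Since $T\le E$, \eqref{nn} gives $P[u]\le(\theta P[u])^{\alpha/2}$, that is, $P[u]\le\theta^{\alpha/\epsilon}$. As $\epsilon d\to0$,
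\[
\|u\|_{l^\infty}^{2r}\le P[u]^{\frac r{1+r}}\le\theta^{\frac{\alpha^2}{\epsilon(d+\alpha)}}=o(1).
\]
By \eqref{asym} and $\kappa_*\le2$, we also have $rK_c=O(1)$ and $c\le\frac4{\pi e}$ for large $d$. The coefficient in \eqref{transfer} is then at least $1-\frac\pi{2e}-o(1)>0$, a contradiction. So $E>K_cP$ on $\{M=1\}$, and Lemma \ref{l:cont}(a) completes the proof.
\end{proof}

\section{Conclusion}
For couplings with a tail index, a positive excitation threshold can fail to carry a ground state only at the critical power with $\alpha<2$. In that regime it does fail, in every dimension, once the nearest-neighbor coupling is strong enough. The threshold is then the mass of the continuum soliton, and the ground states spread over a length $T[q_\nu]^{-1/2}\simeq(\nu-\nu_0)^{-1/(2-\alpha)}$ as $\nu\downarrow\nu_0$. We have not decided the borderline case $\beta=\beta_*$. The least dimension in which the pure power law loses its threshold ground state for some $\alpha$ also remains open. Our results place it between $11$ and $16$ for the Euclidean distance, and between $2$ and $4$ for the $l^1$ distance.

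\appendix
\section{Appendix}
The sign of $Z_d$ on the real axis was studied in \cite{LT,TS}. We include a direct proof of the inequality needed here.

\begin{proof}[Proof of Lemma \ref{l:symbol}]
(a) We have $\sigma-\sigma_c=A\int_0^\infty h^{\alpha-1}R_h\,dh$, where
\[
R_h(\xi)=h^d\sum_ne^{-\pi h^2|n|^2}(1-\cos n\cdot\xi)-\big(1-e^{-|\xi|^2/4\pi h^2}\big).
\]
For $|\xi|\le1$, the function $R_h$ and its derivatives are $O(h^{-2})$ as $h\to\infty$. By Poisson summation they are exponentially small as $h\to0$. So $\sigma-\sigma_c$ is smooth near $0$, and by cubic symmetry it equals $b|\xi|^2+O(|\xi|^4)$ for some $b$.

Let $G=(h\vartheta)^d-1-h^d$. The coefficient of $|\xi|^2$ in $R_h$ is $(G-hG'/d)/(4\pi h^2)$. Put $\epsilon=2-\alpha$, and assume first that $s:=d-\epsilon>0$. Integrating by parts and using $h\vartheta(h)=\vartheta(1/h)$,
\[
b=\frac{As}{4\pi d}\int_0^\infty h^{-1-\epsilon}G\,dh=\frac{As}{8\pi d}\Big(Y_d(\epsilon)-\frac2\epsilon-\frac2{d-\epsilon}\Big),
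\]
where
\[
Y_d(\epsilon)=\sum_{n\in\Z^d\setminus\{0\}}\int_1^\infty e^{-\pi|n|^2t}\big(t^{\frac{d-\epsilon}2}+t^{\frac\epsilon2}\big)\frac{dt}t .
\]
The bracket in the formula for $b$ is the classical theta representation of $\pi^{-s/2}\Gamma(\frac s2)Z_d(s)$. Hence $b=Z_d(s)/2d$. For $d=1$ this extends to all $\alpha\in(0,2)$ by analyticity, and $b=\zeta(\alpha-1)<0$.

For $2\le d\le10$ the bracket increases with $d$, so it suffices to take $d=10$. Since $\vartheta(1)<1.0865$, we have $\sum_{n\ne0}e^{-\pi|n|^2}<1.293$. The terms with $|n|=1$ contribute $20e^{-\pi}\in(0.864,0.865)$, so the others contribute less than $0.43$. The functions $w_j(x)=e^x\int_1^\infty e^{-xt}(t^j+1)\,dt$ are decreasing, with
\[
w_3=\frac2x+\frac3{x^2}+\frac6{x^3}+\frac6{x^4},\qquad w_4=\frac2x+\frac4{x^2}+\frac{12}{x^3}+\frac{24}{x^4}+\frac{24}{x^5}.
\]
Evaluating them at $\pi$ and $2\pi$ gives
\[
Y_{10}(2)\le0.865\cdot1.2+0.43\cdot0.43<1.23,\qquad Y_{10}(0)\le0.865\cdot1.76+0.43\cdot0.49<1.74 .
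\]
Both $Y_{10}$ and $\frac2\epsilon+\frac2{10-\epsilon}$ are convex in $\epsilon$. Using a chord for the first and the tangent at $2$ for the second,
\[
Y_{10}(\epsilon)\le1.23+0.26(2-\epsilon)<\frac54+\frac{15}{32}(2-\epsilon)\le\frac2\epsilon+\frac2{10-\epsilon}.
\]

(b) Put $|t|=\pi z$ and $y=\pi/4h^2$. The measure $h^{\alpha-1}dh$ becomes $d\mu=\frac12(\frac\pi4)^{\alpha/2}y^{-1-\alpha/2}dy$, and $\widehat g(t/h)=e^{-yz^2}$. Also $A\int(1-e^{-y})\,d\mu=c\pi^\alpha$. If $z\ge1$, then $\varphi_h\le1$ gives $AD(t)\le c|t|^\alpha\le c\pi^{\alpha-2}t^2$.

Let $0<z\le1$. For $y\le1$ we use $\varphi_h(t)-e^{-yz^2}\le yz^2$. For $y\ge1$, Poisson summation gives
\[
\varphi_h(t)=\frac{\sum_{k\in\Z}e^{-y(z+2k)^2}}{\sum_{k\in\Z}e^{-4yk^2}},\qquad
\varphi_h(t)-e^{-yz^2}=\frac{4\sum_{k\ge1}e^{-4yk^2}e^{-yz^2}\sinh^2(2kyz)}{\sum_{k\in\Z}e^{-4yk^2}}.
\]
The logarithmic derivative of $z^{-2}e^{-yz^2}\sinh^2(2kyz)$ in $z$ is $4ky\,\ell(2kyz)-2yz$, where $\ell(x)=\coth x-1/x$. The function $\ell$ is increasing and concave with $\ell(0)=0$, so $\ell(2kyz)\ge z\ell(2)\ge z/2$. The derivative is therefore nonnegative. Since $\varphi_h(\pi)\le2e^{-y}$, we obtain $\varphi_h(t)-e^{-yz^2}\le z^2(\varphi_h(\pi)-e^{-y})\le z^2e^{-y}$. Thus
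\[
D(t)\le z^2\Big(\int_0^1y\,d\mu+\int_1^\infty e^{-y}d\mu\Big).
\]
The bracket is at most $1$ if $\alpha\le\frac12$. For every $\alpha$ it is at most $\int(1-e^{-y})\,d\mu$, because
\[
\int_0^1\frac{y-1+e^{-y}}{y^{1+\alpha/2}}dy\le\frac12<1-\frac1e=\int_1^\infty\Big(1-\frac2{ey}\Big)\frac{dy}{y^2}\le\int_1^\infty\frac{1-2e^{-y}}{y^{1+\alpha/2}}dy .
\]

(c) From $-\vartheta'\ge4\pi he^{-\pi h^2}$ and $h^{\alpha-2}\le\vartheta^2$, we get $J'_{e_j}\le\frac A{4\pi}\int_1^\infty\vartheta^{2-d}d\vartheta$. The bound $A\le4\pi c$ follows from $\Gamma(1-\frac\alpha2)\ge\frac1{2-\alpha}\ge\alpha$.

(d) The function $f=e^{-\pi|x|^2/2}$ has $\|f\|_{L^2}=1$ and $\|f\|_{L^{p+1}}^{p+1}=(1+r)^{-d/2}\ge e^{-\alpha/2}$. Also $E_c[f]\le c\|\nabla f\|_{L^2}^\alpha=c(\pi d/2)^{\alpha/2}$. This gives the upper bound. For $d>\alpha$, H\"older's inequality bounds $K_c/c$ from below by the sharp constant in $\|(-\Delta)^{\alpha/4}f\|_{L^2}^2\gtrsim\|f\|_{L^{2d/(d-\alpha)}}^2$. By \cite{L} this constant is
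\[
(4\pi)^{\alpha/2}\,\frac{\Gamma(\frac{d+\alpha}2)}{\Gamma(\frac{d-\alpha}2)}\Big(\frac{\Gamma(d/2)}{\Gamma(d)}\Big)^{\alpha/d},
\]
and by Stirling's formula it equals $(1+o(1))(\pi ed/2)^{\alpha/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:small}]
All constants $C$ below are absolute. Since $A\to0$ as $d\to\infty$ uniformly in $\alpha$, it suffices to prove
\begin{equation}\label{smallgoal}
E[u]-K_cP[u]\ge(1-CA)T[u]
\end{equation}
for $d\ge4$ and finitely supported $u\ge0$ with $M[u]=1$. The general case then follows by density and $E[|u|]\le E[u]$.

Let $\psi_0(x)=(1-|x|)_+$ and $\psi_1=6^{-1/2}(1_{[-1,0)}-1_{[0,1)})$. For $\iota\in\{0,1\}^d$ put
\[
f_\iota(x)=\sum_nu_n\prod_j\psi_{\iota_j}(x_j-n_j),\qquad f=\Big(\sum_\iota f_\iota^2\Big)^{1/2}.
\]
On one edge, $\int_0^1((1-y)v_0+yv_1)^2dy+\frac16(v_0-v_1)^2=\frac12(v_0^2+v_1^2)$. Applying this in each variable shows that the integral of $f^2$ over a unit cell is the average of $u^2$ over its corners. So $\|f\|_{L^2}=1$. By Jensen's inequality, $\|f\|_{L^{p+1}}^{p+1}$ is at least the sum of the $(1+r)$th powers of these averages.

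By \eqref{ends} and $F\le3z^2$, inequality \eqref{edge2} also holds for the constant density $\rho=\frac12(v_0^2+v_1^2)$, with $\frac14$ replaced by $1$. Averaging one variable at a time, as in Lemma \ref{l:interp}, gives
\begin{equation}\label{smallP}
\|f\|_{L^{p+1}}^{p+1}\ge P[u]-r(1+r)T[u].
\end{equation}

Since $E_c[f]=\frac12\iint|f(x)-f(y)|^2|x-y|^{-(d+\alpha)}dx\,dy$, the triangle inequality yields
\[
E_c[f]\le\sum_\iota E_c[f_\iota]=\frac c{(2\pi)^d}\int_{\T^d}|\widehat u(\xi)|^2\sum_{k\in\Z^d}|\xi+2\pi k|^\alpha\prod_j\Pi(\xi_j+2\pi k_j)\,d\xi,
\]
where $\Pi(t)=|\widehat\psi_0|^2+|\widehat\psi_1|^2=16\sin^4(\frac t2)(t^{-4}+\frac16t^{-2})$. We have $\sum_{k\in\Z}\Pi(t+2\pi k)=1$. For $|t|\le\pi$ and $k\ne0$, we also have $\Pi(t+2\pi k)\le Ct^4k^{-2}$ and $|t+2\pi k|\ge|t|$. By concavity of $x^{\alpha/2}$,
\[
|\xi+2\pi k|^\alpha-|\xi|^\alpha\le\sum_j\big(|\xi_j+2\pi k_j|^\alpha-|\xi_j|^\alpha\big)\le\alpha\sum_{j:\,k_j\ne0}(3\pi|k_j|)^{1/2}\log\frac{3\pi|k_j|}{|\xi_j|}.
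\]
So the sum over $k\in\Z^d$ is at most $|\xi|^\alpha+C\alpha|\xi|^2$. Now $\alpha c\le CA$, and $c|\xi|^\alpha\le\sigma'+A|\xi|^2$ on $\T^d$ by \eqref{tensor} and Lemma \ref{l:symbol}(b). Using Lemma \ref{l:symbol}(c) and $|\xi|^2\le\frac{\pi^2}4\sum_j(2-2\cos\xi_j)$, we conclude that
\[
K_c\|f\|_{L^{p+1}}^{p+1}\le E_c[f]\le E[u]-(1-CA)T[u].
\]
Finally, $rK_c\le CA$ by Lemma \ref{l:symbol}(d). Together with \eqref{smallP} this proves \eqref{smallgoal}.
\end{proof}

\small
\begin{thebibliography}{99}
\bibitem{GMCR} Yu. B. Gaididei, S. F. Mingaleev, P. L. Christiansen, and K. \O. Rasmussen, ``Effects of nonlocal dispersive interactions on self-trapping excitations,'' \emph{Phys. Rev. E} 55, 1997.
\bibitem{KLS} K. Kirkpatrick, E. Lenzmann, and G. Staffilani, ``On the continuum limit for discrete NLS with long-range lattice interactions,'' \emph{Comm. Math. Phys.} 317, 2013.
\bibitem{JW} M. Jenkinson and M. I. Weinstein, ``Discrete solitary waves in systems with nonlocal interactions and the Peierls-Nabarro barrier,'' \emph{Comm. Math. Phys.} 351, 2017.
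\bibitem{FKM} S. Flach, K. Kladko, and R. S. MacKay, ``Energy thresholds for discrete breathers in one-, two-, and three-dimensional lattices,'' \emph{Phys. Rev. Lett.} 78, 1997.
\bibitem{W99} M. I. Weinstein, ``Excitation thresholds for nonlinear localized modes on lattices,'' \emph{Nonlinearity} 12, 1999.
\bibitem{SRK} A. G. Stefanov, R. M. Ross, and P. G. Kevrekidis, ``Ground states in spatially discrete nonlinear Schr\"odinger lattices,'' arXiv:2111.00118.
\bibitem{W83} M. I. Weinstein, ``Nonlinear Schr\"odinger equations and sharp interpolation estimates,'' \emph{Comm. Math. Phys.} 87, 1983.
\bibitem{JS} C. Ji and K. Sheng, ``Singular limit of normalized mountain-pass solutions to the nonlinear Schr\"odinger equation on lattice graphs and metric grids,'' arXiv:2612.28919.
\bibitem{HJ} Z. He and C. Ji, ``Singular limit of lattice graphs and its application to critical Lane-Emden equations on lattice graphs,'' arXiv:2606.03150.
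\bibitem{HL} B. Hua and R. Li, ``The existence of extremal functions for discrete Sobolev inequalities on lattice graphs,'' \emph{J. Differential Equations} 305, 2021.
\bibitem{C} B. Choi, ``Nonlinear excitations in multi-dimensional nonlocal lattices,'' arXiv:2408.11177.
\bibitem{D} S. Dovetta, ``Singular limit of periodic metric grids,'' \emph{Adv. Math.} 444, 2024.
\bibitem{BL} H. Brezis and E. Lieb, ``A relation between pointwise convergence of functions and convergence of functionals,'' \emph{Proc. Amer. Math. Soc.} 88, 1983.
\bibitem{R} M. Rumin, ``Balanced distribution-energy inequalities and related entropy bounds,'' \emph{Duke Math. J.} 160, 2011.
\bibitem{N} J. Nash, ``Continuity of solutions of parabolic and elliptic equations,'' \emph{Amer. J. Math.} 80, 1958.
\bibitem{FL} R. L. Frank and E. Lenzmann, ``Uniqueness of non-linear ground states for fractional Laplacians in $\R$,'' \emph{Acta Math.} 210, 2013.
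\bibitem{FLS} R. L. Frank, E. Lenzmann, and L. Silvestre, ``Uniqueness of radial solutions for the fractional Laplacian,'' \emph{Comm. Pure Appl. Math.} 69, 2016.
\bibitem{BN} H. Brezis and L. Nirenberg, ``Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents,'' \emph{Comm. Pure Appl. Math.} 36, 1983.
\bibitem{S} A. J. Stam, ``Some inequalities satisfied by the quantities of information of Fisher and Shannon,'' \emph{Information and Control} 2, 1959.
\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux, and L. Saloff-Coste, ``Sobolev inequalities in disguise,'' \emph{Indiana Univ. Math. J.} 44, 1995.
\bibitem{LT} S. C. Lim and L. P. Teo, ``On the minima and convexity of Epstein zeta function,'' arXiv:0806.1999.
\bibitem{TS} I. Trav\v{e}nec and L. \v{S}amaj, ``Generation of off-critical zeros for hypercubic Epstein zeta-functions,'' arXiv:1909.07112.
\bibitem{L} E. H. Lieb, ``Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities,'' \emph{Ann. of Math.} 118, 1983.
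\end{thebibliography}
\end{document}
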